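\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled]{algorithm2e}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bfA}{\mathbf{A}}\newcommand{\bfB}{\mathbf{B}}\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfG}{\mathbf{G}}\newcommand{\bfI}{\mathbf{I}}\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}\newcommand{\bfV}{\mathbf{V}}\newcommand{\bft}{\mathbf{t}}
\newcommand{\calA}{\mathcal{A}}\newcommand{\calB}{\mathcal{B}}\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}\newcommand{\calL}{\mathcal{L}}\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}\newcommand{\calT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
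\newcommand{\kw}{\kappa_{worst}}

\begin{document}
\title{Straggler-optimal coded matrix computation schemes with subexponential condition number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded computation protects a distributed matrix product against slow or failed workers (stragglers). If each of $n$ workers stores fractions $1/k_A$ and $1/k_B$ of the two matrices, the best possible recovery threshold is $k=k_Ak_B$. Known schemes that attain it can be very badly conditioned. With $s=n-k$ stragglers, the best bounds on the worst case condition number are $n^{s+O(1)}$ for constant $s$, and exponential in $n$ when $s$ is a constant fraction of $n$. We show that neither rate of growth is necessary. For any constant fraction of stragglers we construct a scheme with optimal threshold, no extra storage and condition number $n^{O(\sqrt n)}$. It can also use the partial computations of slow workers. A second scheme gives condition number $O(e^{\epsilon n})$, for any $\epsilon>0$, with a number of submatrices per worker that depends only on $\epsilon$. Finally, for every constant $s$ we show that the best possible condition number is $n^{1/2+o(1)}$. All schemes are linear over the reals and apply to both matrix-vector and matrix-matrix multiplication.
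\end{abstract}

\section{Introduction}
A large matrix product is usually divided among many worker nodes, and the job then waits for the slowest of them. Coded computation avoids this wait by adding redundancy \cite{lee,yu}. For instance, let $\bfA$ have $k$ block-columns and let worker $i$ compute $(\sum_j z_i^j\bfA_j)^T\mathbf{x}$, where the $z_i$ are distinct. The master node can interpolate $\bfA^T\mathbf{x}$ from any $k$ results. The number of results it needs in the worst case is the recovery threshold.

Over the reals, an invertible system need not be a useful one. Errors in the results are amplified by the condition number of the system that the master solves, and a straggler-resilient scheme must control this number for every set of survivors. Das and Ramamoorthy \cite{DR} ask for schemes that have the optimal threshold, are numerically stable, use the partial work of slow nodes and respect sparsity. They point out that polynomial codes could achieve the first and third goals, but fail numerically. Their own straggler-optimal scheme is shown to be stable only by experiment.

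This leaves a basic question: does the optimal threshold force instability? The evidence has suggested that it does. When a constant fraction of the workers may straggle, codes on real points, codes on roots of unity and Gaussian codes all have exponentially large condition numbers. For codes that give each worker a single linear combination, Balan and Wang \cite{BW} conjectured that exponential decay of the least singular value cannot be avoided.

In this work we show that exponential growth can be avoided once a worker may store many narrow combinations in place of one wide one. The storage and the arithmetic at each worker stay the same. The idea is to make different straggler patterns equivalent to one another. A random code pays separately for each of the $\binom nk$ patterns. A polynomial code relates all patterns by an exact formula, but the factors in that formula are exponentially large. We arrange the submatrices on a grid and let each group of workers encode along its own axis. The identity of the survivors within a group can then be removed exactly, by a diagonal scaling that does not disturb the other groups. Randomness has to handle only the number of survivors in each group.

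The paper is organized as follows. Section \ref{sec:back} gives the model, the related work and a summary of the results, and Section \ref{sec:prel} collects some elementary facts. Section \ref{sec:grid} presents the scheme with subexponential condition number. Section \ref{sec:curve} treats a constant number of submatrices per worker, and Section \ref{sec:fixed} a constant number of stragglers. Section \ref{sec:conc} lists open problems. The longer proofs are in the Appendix.

\section{Background and Related Work}\label{sec:back}
We use the model of \cite{DR}. The master node wants $\bfA^T\bfB$ for real matrices $\bfA$ and $\bfB$, which are assumed large enough to be partitioned as needed. It splits them into $\Delta_A=k_A\ell_A$ and $\Delta_B=k_B\ell_B$ block-columns. Each of the $n$ workers receives $\ell_A$ real linear combinations of the block-columns of $\bfA$ and $\ell_B$ of those of $\bfB$, and computes all pairwise products. Its storage fractions are therefore exactly $1/k_A$ and $1/k_B$. Matrix-vector multiplication is the case $k_B=\ell_B=1$.

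There are $\Delta=\Delta_A\Delta_B$ unknowns $\bfA_a^T\bfB_b$, and every computed product is a linear combination of them. At least $k=k_Ak_B$ workers are needed to determine them. We put $s=n-k$.

\begin{definition}
The \emph{recovery matrix} of a collection of $\Delta$ products is the $\Delta\times\Delta$ matrix that expresses them in terms of the unknowns. For a set $\calS$ of $k$ workers it is denoted $\bfG_\calS$. The worst case condition number of a scheme is
\[
\kw=\max_{|\calS|=k}\kappa(\bfG_\calS),\qquad \kappa(\bfG)=\|\bfG\|\,\|\bfG^{-1}\|,
\]
where $\|\cdot\|$ is the spectral norm and $\kappa=\infty$ for a singular matrix.
\end{definition}

Thus a scheme has the optimal threshold $k$ exactly when $\kw<\infty$. To account for partial stragglers, \cite{DR} also uses the least number $Q$ of completed products that always suffices when the workers follow their assigned order. The ratio $Q/\Delta$ should be close to one.

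\subsection{Related Work}
Polynomial codes \cite{yu} attain the threshold $k$, but real Vandermonde matrices are exponentially ill-conditioned \cite{pan}. Fahim and Cadambe \cite{FC} used Chebyshev polynomials to obtain $\kw=O(n^{2s})$. The closest earlier result is that of Ramamoorthy and Tang \cite{RT}, who evaluate polynomials at rotation matrices and obtain $\kw=O(n^{s+5.5})$. These matrices commute, so their matrix-vector scheme splits into Vandermonde systems on roots of unity. By Barnett's bounds \cite{barnett}, such systems are exponentially ill-conditioned when $k/n$ is bounded away from $0$ and $1$.

Random codes do well in experiments \cite{CD,RKRP}. However, Shmalo \cite{shmalo} showed that for an $n\times k$ Gaussian matrix with $n/k$ tending to a constant larger than one, the least singular value over all $k\times k$ submatrices is $\binom nk^{-1+o(1)}$ in the real case and $\binom nk^{-1/2+o(1)}$ in the complex case. The Balan--Wang conjecture \cite{BW} asserts that for some $C$ and $\beta<1$, every real $(2k-1)\times k$ matrix with rows of norm at most one has a $k\times k$ submatrix with least singular value at most $C\beta^k$.

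Stability is easier to obtain with extra surviving workers \cite{FM} or extra storage \cite{DRV}. We allow neither. The works \cite{DRuni,DRLB} continue \cite{DR} by reducing the number of submatrices that are combined. To our knowledge, no subexponential bound on $\kw$ was known at the optimal threshold for a constant fraction of stragglers, even for matrix-vector multiplication.

Several of our tools come from elsewhere. Indexing submatrices by digit strings, with each node acting on one digit, is familiar from storage codes over finite fields \cite{TWB,YB}. The permutations in Section \ref{sec:fixed} are those of zigzag codes \cite{TWB}; what is new there is the choice of coefficients and the analysis. Section \ref{sec:curve} uses a divisor with no cohomology, which is the construction of Ulrich line bundles on curves in \cite{ES}. Algebraic curves have been used for coded computation over finite fields, for example in \cite{MSH}. Lemma \ref{lem:random} follows the usual strategy of bounding a least singular value by varying a small part of the randomness, as in \cite{SST}.

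\subsection{Summary of Contributions}
\begin{itemize}
\item For $k=\Omega(n)$ we construct a scheme with $\kw\le n^{O(\sqrt n)}$ (Theorem \ref{thm:grid} and Corollary \ref{cor:sqrt}). If each job is divided into $L\le n$ tasks, then any $kL$ tasks suffice, with condition number $n^{O(\sqrt{nL})}$. A subexponential bound holds for all values of $n$, $k_A$ and $k_B$.
\item For every $\epsilon>0$ there is an integer $m$ such that, whenever $m$ divides $k_A$, a constant number of submatrices per worker gives $\kw=O(e^{\epsilon n})$ (Theorem \ref{thm:curve}). Hence no bound of Balan--Wang type holds uniformly over block sizes.
\item For every constant $s\ge1$ we achieve $\kw=n^{1/2+o(1)}$ (Theorem \ref{thm:fixed}), and no scheme has a smaller exponent (Theorem \ref{thm:lower}).
\end{itemize}
Table \ref{tab} compares these results with earlier ones. Our results are asymptotic. The constants and the numbers of submatrices are large, and we do not claim an advantage on small clusters.

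\begin{table}[t]
\caption{Worst case condition numbers at the optimal threshold (M-V: matrix-vector case).}\label{tab}
\centering
\begin{tabular}{lccc}
\toprule
Scheme & Constant $s$ & $k,s=\Theta(n)$ & $\ell_A$\\
\midrule
Polynomial codes \cite{yu} & $e^{\Omega(n)}$ & $e^{\Omega(n)}$ & $1$\\
Chebyshev codes \cite{FC} & $O(n^{2s})$ & $n^{O(n)}$ & $1$\\
Rotation embedding \cite{RT} & $O(n^{s+5.5})$ & $e^{\Omega(n)}$ (M-V) & $2$\\
Gaussian codes \cite{shmalo} & -- & $e^{\Theta(n)}$ (M-V) & $1$\\
Grid scheme (Section \ref{sec:grid}) & -- & $n^{O(\sqrt n)}$ & $n^{O(\sqrt n)}$\\
Curve scheme (Section \ref{sec:curve}) & -- & $O(e^{\epsilon n})$ & $O_\epsilon(1)$\\
Dyadic scheme (Section \ref{sec:fixed}) & $n^{1/2+o(1)}$ & -- & $s^{k_A}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prel}
We write $[m]=\{0,\dots,m-1\}$. Vectors have the Euclidean norm unless stated otherwise, and $T$ denotes the transpose without conjugation.

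We may use complex coefficients for $\bfA$, provided those for $\bfB$ are real. This is the rotation embedding of \cite{RT}. Pair up the real block-columns of $\bfA$ as real and imaginary parts of \emph{complex block-columns}, and store each encoded complex block-column as two real ones. Multiplying these by a real block-column gives the real and imaginary parts of the complex product. A complex recovery matrix $\bfG$ then becomes, up to permutations,
$\left[\begin{smallmatrix}\operatorname{Re}\bfG&-\operatorname{Im}\bfG\\ \operatorname{Im}\bfG&\operatorname{Re}\bfG\end{smallmatrix}\right]$,
which has the same singular values. The storage fractions do not change.

\begin{lemma}\label{lem:interp}
Let $m,d\ge1$ be integers.
\begin{itemize}
\item[(a)] Put $\zeta_j=j/(2md)$. For $j\in\calT\subseteq\{1,\dots,d\}$ we have $\prod_{i\in\calT\setminus\{j\}}|\zeta_i-\zeta_j|\ge(4em)^{-d}$.
\item[(b)] Let $N\le md$. For any set of at most $d$ distinct $N$-th roots of unity, the coefficient vector of each Lagrange basis polynomial has $\ell_1$ norm at most $(em)^d$.
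\item[(c)] Let $r\le m$ and $v_c=(1,c/m,\dots,(c/m)^{r-1})^T$ for $c\in[m]$. Any $r$ of these vectors form a matrix whose inverse has norm at most $(2m)^r$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $u<d$ distinct integers (or residues modulo $N$), all different from a given one. The $q$-th nearest is at distance at least $q/2$, so the product of the distances is at least $u!/2^u$. Also $d^u/u!\le e^d$.

The product in (a) is therefore at least $u!/(4md)^u\ge(4em)^{-d}$. In (b), two roots whose indices are at cyclic distance $q$ are at least $4q/N$ apart, and the numerator of a Lagrange polynomial of degree $u$ has $\ell_1$ norm at most $2^u$. This gives the bound $N^u/u!\le(em)^d$. In (c), each row of the inverse lists the coefficients of a Lagrange polynomial and has $\ell_1$ norm at most $(2m)^{r-1}$. Multiplying by $\sqrt r\le 2m$ bounds the spectral norm.
\end{proof}

\section{Grid Coding for Distributed Computations}\label{sec:grid}
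We divide the workers into $m$ groups and index the block-columns of $\bfA$ by the grid $\Z_N^m$. Group $c$ combines block-columns along lines parallel to axis $c$. For $x\in\Z_N^m$, let $x_{-c}$ be $x$ without its coordinate $x_c$, and put
\[
y(x)=x_0+\dots+x_{m-1}\in\Z_N .
\]
Each worker's job consists of $L$ tasks; $L=1$ is the case of full stragglers only. The scheme is given in Alg.~\ref{alg:grid}.

\begin{algorithm}[t]
\caption{Grid scheme}\label{alg:grid}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$\bfA$, $\bfB$ and integers $n,k_A,k_B,L,m$ with $k_Ak_B\le n$ and $n/k_A\le m\le n$.}
Set $N=k_AL$, $r=k_B$, $d=L\lceil n/m\rceil$ and $\omega=e^{2\pi\mathrm{i}/N}$. Take $\zeta_j$ and $v_c$ from Lemma \ref{lem:interp}\;
Partition $\bfA$ into complex block-columns $\bfA_x$, $x\in\Z_N^m$, and $\bfB$ into block-columns $\bfB_b$, $b\in[r]$\;
Divide the workers into $m$ groups of size at most $\lceil n/m\rceil$. Give each worker $L$ labels from $\{1,\dots,d\}$, with no label repeated within a group\;
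Draw $g_{c,y}$, for $c\in[m]$ and $y\in\Z_N$, independently and uniformly from the unit circle\;
Assign $\tilde\bfB_c=\sum_b v_c(b)\bfB_b$ to every worker of group $c$\;
For each label $j$ of a worker in group $c$ and each $x_{-c}\in\Z_N^{m-1}$, assign to this worker
$\displaystyle \tilde\bfA_{c,j,x_{-c}}=\sum_{x_c\in\Z_N}\frac{g_{c,y(x)}}{1-\zeta_j\omega^{x_c}}\,\bfA_x$\;
\Output{Task $(c,j)$ consists of the $N^{m-1}$ products $\tilde\bfA_{c,j,x_{-c}}^T\tilde\bfB_c$.}
\end{algorithm}

A worker stores $LN^{m-1}$ out of $N^m$ complex block-columns, which is the fraction $1/k_A$. The hypotheses give
\begin{equation}\label{eq:params}
d\le N,\qquad r\le m,\qquad Nr=kL\le nL\le md .
\end{equation}

\begin{theorem}\label{thm:grid}
Let $K=(4em)^d(4nL)^m$. With probability at least $1-1/K$, every set $\calT$ of $kL$ tasks in Alg.~\ref{alg:grid} has a recovery matrix $\bfG_\calT$ with $\kappa(\bfG_\calT)\le K^{14}$. In particular, the scheme has the optimal threshold $k$ and $\kw\le K^{14}$.
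\end{theorem}

Given $\calT$, let $\calT_c$ be its set of labels in group $c$ and $t_c=|\calT_c|$. We call $\bft=(t_0,\dots,t_{m-1})$ the \emph{profile} of $\calT$. It satisfies $0\le t_c\le d$ and $\sum_ct_c=Nr$.

\begin{example}
Let $n=8$, $k_A=4$, $k_B=L=1$ and $m=2$. The block-columns form a $4\times4$ grid. Four workers combine them along rows and four along columns. There are $70$ recovery matrices but only five profiles $(t,4-t)$. The next lemma shows that, up to factors that we can bound directly, only the profile matters.
\end{example}

For a profile $\bft$ and an array $g=(g_{c,y})$, define an $Nr\times Nr$ matrix $\bfM_\bft(g)$ as follows. It acts on $\beta=(\beta_{c,p})_{c\in[m],\,p\in[t_c]}$ by
\begin{equation}\label{eq:M}
(\bfM_\bft(g)\beta)(y)=\sum_c g_{c,y}f_c(\omega^y)\,v_c\in\C^r\quad(y\in\Z_N),\qquad f_c(z)=\sum_{p<t_c}\beta_{c,p}z^p .
\end{equation}
For $\chi\in\Z_N^m$ put $g^\chi_{c,y}=\omega^{-\chi_cy}g_{c,y}$.

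\begin{lemma}\label{lem:reduce}
Let $\calT$ have profile $\bft$. If $\|\bfM_\bft(g^\chi)^{-1}\|\le\mu$ for all $\chi$ with $\chi_0=0$, then $\kappa(\bfG_\calT)\le K^2\mu$.
\end{lemma}
\begin{proof}
Each row and column of $\bfG_\calT$ has at most $Nr$ nonzero entries, each of modulus at most $2$. Hence $\|\bfG_\calT\|\le2Nr$. We bound $\|\bfG_\calT^Tw\|$ from below for $w=(w_{c,j}(x_{-c}))$. By construction,
\[
(\bfG_\calT^Tw)(x)=\sum_c g_{c,y(x)}\,v_c\sum_{j\in\calT_c}\frac{w_{c,j}(x_{-c})}{1-\zeta_j\omega^{x_c}} .
\]

\emph{Removing the labels.} Put
\[
h(x)=\prod_c\prod_{j\in\calT_c}(1-\zeta_j\omega^{x_c}),
\]
and let $h_{-c}$ be the same product without the factors of group $c$. There are at most $md$ factors, each of modulus within $1/(2m)$ of $1$. So $|h|$ and $|h_{-c}|$ lie in $[2^{-d},2^d]$.

The key point is that $h_{-c}$ does not depend on $x_c$. We can therefore define $\alpha=(\alpha_{c,p}(x_{-c}))$ by the identity of polynomials in $z$
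\begin{equation}\label{eq:alpha}
\sum_{p<t_c}\alpha_{c,p}(x_{-c})z^p=h_{-c}(x_{-c})\sum_{j\in\calT_c}w_{c,j}(x_{-c})\prod_{i\in\calT_c\setminus\{j\}}(1-\zeta_iz).
\end{equation}
Then
\begin{equation}\label{eq:gauge}
h(x)(\bfG_\calT^Tw)(x)=\sum_c g_{c,y(x)}F_c(x)\,v_c,\qquad F_c(x)=\sum_{p<t_c}\alpha_{c,p}(x_{-c})\,\omega^{px_c}.
\end{equation}
As a function of $\alpha$, the right side depends on $\calT$ only through $\bft$.

To compare $w$ with $\alpha$, set $z=1/\zeta_j$ in \eqref{eq:alpha} and multiply by $\zeta_j^{t_c-1}$. This gives
\[
\sum_{p<t_c}\alpha_{c,p}(x_{-c})\,\zeta_j^{t_c-1-p}=h_{-c}(x_{-c})\,w_{c,j}(x_{-c})\prod_{i\in\calT_c\setminus\{j\}}(\zeta_j-\zeta_i).
\]
Since $\zeta_j\le1/2$, the left side has modulus at most $2(\sum_p|\alpha_{c,p}(x_{-c})|^2)^{1/2}$. Lemma \ref{lem:interp}(a) now yields
\begin{equation}\label{eq:walpha}
\|w\|\le2^{d+1}\sqrt d\,(4em)^d\,\|\alpha\| .
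\end{equation}

\emph{Splitting into small systems.} Since $t_c\le N$, the Fourier expansion of $F_c$ has the form $\sum_\eta\hat F_c(\eta)\omega^{\langle\eta,x\rangle}$, where $\eta\in\Z_N^m$ has $\eta_c\in[t_c]$. Such an $\eta$ can be written uniquely as $\chi+(p-\chi_c)(1,\dots,1)$ with $\chi_0=0$ and $p\in[t_c]$. Put $\beta^\chi_{c,p}=\hat F_c(\eta)$. Parseval's identity gives $\|\alpha\|^2=N^{m-1}\sum_\chi\|\beta^\chi\|^2$. Moreover,
\[
\omega^{\langle\eta,x\rangle}=\omega^{\langle\chi,x\rangle}\,\omega^{-\chi_cy(x)}\,\omega^{p\,y(x)},
\]
so \eqref{eq:gauge} equals
\[
\sum_{\chi:\,\chi_0=0}\omega^{\langle\chi,x\rangle}\,\big(\bfM_\bft(g^\chi)\beta^\chi\big)(y(x)).
\]
Use $(y(x),x_1,\dots,x_{m-1})$ as coordinates on the grid, and apply Parseval's identity in the last $m-1$ of them. We get
\[
2^{2d}\,\|\bfG_\calT^Tw\|^2\ge N^{m-1}\sum_\chi\|\bfM_\bft(g^\chi)\beta^\chi\|^2\ge\mu^{-2}\|\alpha\|^2 .
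\]
Together with \eqref{eq:walpha}, this gives $\kappa(\bfG_\calT)\le4Nr\sqrt d\,4^d(4em)^d\mu$. This is at most $K^2\mu$, because $4Nr\sqrt d\le(4nL)^{2m}$ and $4^d\le(4em)^d$.
\end{proof}

\begin{lemma}\label{lem:random}
For each profile $\bft$, the least singular value of $\bfM_\bft(g)$ exceeds $K^{-12}$ with probability at least $1-K^{-3}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:random}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Each $g^\chi$ has the same distribution as $g$. The number of pairs $(\bft,\chi)$ is at most $(d+1)^mN^{m-1}\le(2N^2)^m\le K^2$. By Lemma \ref{lem:random} and the union bound, with probability at least $1-1/K$ all the matrices $\bfM_\bft(g^\chi)$ have inverses of norm at most $K^{12}$. Now apply Lemma \ref{lem:reduce}.
\end{proof}

The two factors of $K$ come from the size of a group and from the number of groups. Balancing them gives our main bound. By symmetry we may assume $k_A\ge k_B$.

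\begin{corollary}\label{cor:sqrt}
Let $n\ge2$ and $k_A\ge k_B$.
\begin{itemize}
\item[(a)] Fix $\rho>0$. If $k\ge\rho n$ and $L\le n$, there is a scheme in which any $kL$ of the $nL$ tasks determine $\bfA^T\bfB$ with condition number $n^{O(\sqrt{nL})}$. For $L=1$ this gives $\kw\le n^{O(\sqrt n)}$.
\item[(b)] For all $k\le n$ there is a scheme with $\kw\le n^{O(n^{2/3})}$. For matrix-vector multiplication the bound is $n^{O(\sqrt n)}$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $m=\max\{\lceil\sqrt{nL}\,\rceil,\lceil n/k_A\rceil\}$. Then $m\le n$ and $d\le2\sqrt{nL}$, so
\[
\log K=O\big((\sqrt{nL}+n/k_A)\log n\big).
\]
Since $k_A\ge\sqrt k$, this proves (a). It also proves (b) when $k\ge n^{2/3}$, or when $k_B=1$ and $k\ge\sqrt n$. For smaller $k$, use the polynomial code with evaluation points $i/n$. It has $\kw\le k(2n)^k$ by Lemma \ref{lem:interp}(c).
\end{proof}

\begin{remark}[Partial stragglers]
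The tasks may be completed in any order, and every completed task counts towards the required $kL$. If a worker handles its tasks one after another, it has at most one unfinished task. A task contains $\Delta/(kL)$ products, so $Q/\Delta\le1+n/(kL)$. Thus, for $k=\Omega(n)$, we obtain $Q/\Delta\le1+\epsilon$ together with condition number $n^{O(\sqrt{n/\epsilon})}$.
\end{remark}

\begin{remark}[Sparsity and decoding]
For $L=1$, an encoded block-column of $\bfA$ combines only $2k_A$ of the $2k_A^m$ real block-columns, so each product involves at most $2k$ unknowns. In any scheme, every unknown must occur in at least $s+1$ workers, which forces an average of at least $k(s+1)/n$ unknowns per product (cf.\ \cite{DRLB}). The weight of our encoding is therefore optimal up to a constant factor when $s=\Omega(n)$. The proof of Lemma \ref{lem:reduce} also describes a decoder. It uses diagonal scalings, Fourier transforms and linear systems of size at most $kL$.
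\end{remark}

\section{A Constant Number of Submatrices per Worker}\label{sec:curve}
In the grid scheme $\ell_A$ grows with $n$. We now show that a constant $\ell_A$ is enough to make the exponential rate arbitrarily small.

\begin{theorem}\label{thm:curve}
For each $m\ge4$ there is a constant $C_m$ with the following property. Whenever $m$ divides $k_A$ and $k_Ak_B\le n$, there is a scheme with $\ell_A=2m^{m-1}$, $\ell_B=1$ and
\[
\kw\le C_m\,n^2\,(7m)^{3n/m}.
\]
\end{theorem}

The scheme evaluates functions on the curve
\[
z_c^m=t-c,\qquad c=1,\dots,m .
\]
A worker in group $c$ receives the values at the $m^{m-1}$ points where $z_c$ equals a small number $\zeta$. As in a polynomial code, decoding is Lagrange interpolation, now with the factors $z_c-\zeta$. The gain comes from the $m$-th roots. At the points of any other group, $|z_c|$ is within $O(\log m/m)$ of $1$, so a product of $n$ such factors stays small.

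\begin{proof}
The construction and its analysis are in Appendix \ref{app:curve}.
\end{proof}

\begin{remark}
Take $k_B=1$ and $n=2k-1$, and let $\bfG_i$ be the block of $2m^{m-1}$ rows belonging to worker $i$. The proof bounds $\|\bfG_\calS\|$ and $\|\bfG_\calS^{-1}\|$ separately and uniformly in $\calS$. Hence any $k$ blocks form a square matrix with least singular value at least
\[
(C_mn^2)^{-1}(7m)^{-3n/m}\max_i\|\bfG_i\| .
\]
As $(7m)^{3/m}\to1$, for every $\beta<1$ the Balan--Wang bound $C\beta^k$ fails for blocks of some fixed size. This does not settle the conjecture itself, which concerns single rows.
\end{remark}

\section{A Constant Number of Stragglers}\label{sec:fixed}
We now fix $s\ge1$ and determine the optimal exponent of $n$. The lower bound is elementary.

\begin{theorem}\label{thm:lower}
Every scheme with $s\ge1$ has $\kw\ge\sqrt{k-1}$.
\end{theorem}
\begin{proof}
Assume $k\ge2$. Take $k+1$ workers, and let $\bfG_i$ be the block of rows of worker $i$. These blocks have more than $\Delta$ rows in total, so $\sum_i\bfG_i^Tu_i=0$ for some vectors $u_i$ with $\sum_i\|u_i\|^2=1$. Set aside a worker with the largest $\|\bfG_i\|$. Among the other $k$, some worker $j$ has $\|u_j\|^2\le1/k$. Let $\calS$ consist of all $k+1$ workers except $j$, and put $u=(u_i)_{i\in\calS}$. Then
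\[
\|u\|^2\ge1-1/k,\qquad\|\bfG_\calS^Tu\|=\|\bfG_j^Tu_j\|\le\|\bfG_\calS\|/\sqrt k ,
\]
which proves the claim.
\end{proof}

The matching scheme is systematic. Let $h=\max\{1,\lceil\log_2k\rceil\}$. For $0\le l\le h$, a \emph{dyadic interval of level $l$} is a nonempty set $I$ of indices $a\in[k_A]$ with a common value of $\lfloor a/2^l\rfloor$, and containing all indices with that value. We regard the level as part of the interval. For $l\ge1$, the \emph{upper half} of $I$ consists of those $a\in I$ for which $\lfloor a/2^{l-1}\rfloor$ is odd, and the \emph{lower half} is the rest.

Choose parameters $g_l(y)$ for $1\le l\le h$ and $y\in\Z_s$. We define matrices with rows and columns indexed by $x\in\Z_s^{k_A}$, writing $x(I)=\sum_{a\in I}x_a$.
\begin{itemize}
\item $\bfP_a$ is the permutation matrix that adds $1$ to the coordinate $x_a$.
\item For $I$ of level $l\ge1$, $\bfD_I$ is the diagonal matrix with entries $g_l(x(I))$. It commutes with $\bfP_a$ if $a\notin I$.
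\item $\Gamma_a$ is the product of the $\bfD_I$ over all $I$ that contain $a$ in their upper half.
\end{itemize}
Define $\bfP'_b$ and $\Gamma'_b$ in the same way for $b\in[k_B]$, with separate parameters $g'_l(y)$. The scheme is given in Alg.~\ref{alg:fixed}.

\begin{algorithm}[t]
\caption{Dyadic scheme}\label{alg:fixed}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$\bfA$, $\bfB$ and integers $k_A,k_B,s,M$.}
Partition $\bfA$ into $k_A$ parts of $\ell_A=s^{k_A}$ block-columns, and $\bfB$ into $k_B$ parts of $\ell_B=s^{k_B}$ block-columns\;
Draw each $g_l(y)$ and $g'_l(y)$ independently and uniformly from $\{1+u/(Mh):u=1,\dots,M\}$\;
Assign part $a$ of $\bfA$ and part $b$ of $\bfB$, uncoded, to message worker $(a,b)$\;
Assign to parity worker $i\in[s]$ the combinations with coefficient matrices $k^{-1/2}[\Gamma_a\bfP_a^i]_{a\in[k_A]}$ for $\bfA$ and $[\Gamma'_b(\bfP'_b)^i]_{b\in[k_B]}$ for $\bfB$\;
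\Output{A scheme for $n=k_Ak_B+s$ workers.}
\end{algorithm}

\begin{theorem}\label{thm:fixed}
For each $s\ge1$ there are constants $C_s,c_s$ such that, for all $k_A,k_B$ and a suitable $M$, Alg.~\ref{alg:fixed} satisfies
\[
\kw\le C_s\sqrt n\,(\log_2 n)^{c_s}
\]
with probability at least $1/2$. Hence, for constant $s$, the least possible value of $\kw$ is $n^{1/2+o(1)}$.
\end{theorem}

Suppose that a set $\calE$ of message workers is lost and a set $\calR$ of parity workers survives, with $|\calE|=|\calR|\le s$. The master has to invert
\[
\bfV(\calE,\calR)=\big[\Gamma_a\bfP_a^i\otimes\Gamma'_b(\bfP'_b)^i\big]_{i\in\calR,\ (a,b)\in\calE}.
\]
As in Lemma \ref{lem:reduce}, most of the dependence on $\calE$ can be removed by diagonal scaling. What remains depends on the levels at which the lost indices separate, and there are only about $\log_2 n$ levels.

\begin{lemma}\label{lem:dyadic}
There are constants $C'_s,c_s$ and a choice of $M$ such that, with probability at least $1/2$, $\|\bfV(\calE,\calR)^{-1}\|\le C'_sh^{c_s}$ for all $\calE$ and $\calR$.
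\end{lemma}
\begin{proof}
See Appendix \ref{app:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Up to permutations,
\[
\bfG_\calS=\begin{bmatrix}\bfI&\mathbf 0\\ k^{-1/2}\mathbf W&k^{-1/2}\bfV\end{bmatrix},\qquad
\bfG_\calS^{-1}=\begin{bmatrix}\bfI&\mathbf 0\\ -\bfV^{-1}\mathbf W&\sqrt k\,\bfV^{-1}\end{bmatrix}.
\]
We have $\|\Gamma_a\|,\|\Gamma'_b\|\le(1+1/h)^h\le e$. So $[\mathbf W\ \bfV]$ consists of at most $sk$ blocks of norm at most $e^2$. It follows that
\[
\|\bfG_\calS\|\le1+e^2\sqrt s,\qquad\|\bfG_\calS^{-1}\|\le1+(1+e^2\sqrt s)\sqrt k\,\|\bfV^{-1}\| .
\]
Lemma \ref{lem:dyadic} gives the upper bound, and Theorem \ref{thm:lower} gives the matching exponent.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}
We have shown that the optimal recovery threshold does not force an exponential condition number, even when a constant fraction of the workers straggle and their partial work is used. For a constant number of stragglers we have determined the optimal exponent, which is $1/2$ and does not depend on $s$.

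Several questions remain. For $s=\Theta(n)$ we do not know whether $\kw$ can be polynomial; our bounds leave a gap between $\Omega(\sqrt n)$ and $n^{O(\sqrt n)}$. Between constant $s$ and $s\approx\sqrt n$ our schemes give little or no improvement, and a bound of the form $n^{O(\sqrt s)}$ would be of interest. Finally, a practical scheme needs far fewer submatrices than ours. It is open whether $\kw\le\exp(n^{1-\delta})$ is possible for some $\delta>0$ with polynomially many, and whether Theorem \ref{thm:fixed} can be achieved with polynomially many.

\appendix
\subsection{Proof of Lemma \ref{lem:random}}\label{app:random}
Write $\bfM=\bfM_\bft(g)$ and $\epsilon=K^{-12}$. By \eqref{eq:params}, $K\ge40mNr$, and $K$ is at least as large as the bounds in Lemma \ref{lem:interp}(b) and (c). For $\phi=(\phi(y))_{y\in\Z_N}$ with $\phi(y)\in\C^r$, put $\phi_c(y)=v_c^T\phi(y)$. Then
\begin{equation}\label{eq:MT}
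(\bfM^T\phi)_{c,p}=\sum_yg_{c,y}\,\phi_c(y)\,\omega^{py}.
\end{equation}

Let $E_{c,y}$ be the event that there are unit vectors $\beta,\phi$ with
\[
\|\bfM\beta\|\le\epsilon,\quad\|\bfM^T\phi\|\le\epsilon,\quad|f_c(\omega^y)|\ge K^{-4},\quad|\phi_c(y)|\ge K^{-4},
\]
where $f_c$ is as in \eqref{eq:M}.

\emph{Each event is unlikely.} Fix all entries of $g$ except $g_{c,y}$. Suppose that $E_{c,y}$ holds at the values $z$ and $z'$ of this entry, with vectors $(\beta,\phi)$ and $(\beta',\phi')$. Let $\bfM$ and $\bfM'$ be the corresponding matrices. Then
\[
|z-z'|\,K^{-8}\le|(z-z')\,\phi'_c(y)f_c(\omega^y)|=|\phi'^T(\bfM-\bfM')\beta|\le2\epsilon .
\]
A subset of the unit circle of diameter $\delta$ has normalized measure at most $\delta/2$. Thus $\Pr(E_{c,y})\le\epsilon K^8=K^{-4}$. There are $mN\le K$ events, so their union has probability at most $K^{-3}$.

It remains to show that one of them occurs whenever the least singular value of $\bfM$ is at most $\epsilon$. As $\bfM$ is square, there are then unit vectors $\beta,\phi$ with $\|\bfM\beta\|\le\epsilon$ and $\|\bfM^T\phi\|\le\epsilon$.

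\emph{Choosing the group.} Call $c$ large if $\beta_c=(\beta_{c,p})_p$ has norm at least $K^{-2}$. We claim that at least $r$ groups are large. If not, choose a set $\calC$ of exactly $r$ groups containing all the large ones. Note that $\sum_y|f_c(\omega^y)|^2=N\|\beta_c\|^2$ and $\|v_c\|\le\sqrt r$. The terms of \eqref{eq:M} with $c\notin\calC$ therefore have total norm at most $m\sqrt{Nr}\,K^{-2}\le1/(40K)$. By Lemma \ref{lem:interp}(c), the sum of the terms with $c\in\calC$ has norm at least
\[
K^{-1}(1-mK^{-4})^{1/2}\ge1/(2K).
\]
This contradicts $\|\bfM\beta\|\le\epsilon$.

Now take any $r$ large groups. By Lemma \ref{lem:interp}(c) again, the sum of $|\phi_c(y)|^2$ over these groups and all $y$ is at least $K^{-2}$. Hence there are a large $c$ and a $y_0$ with
\[
|\phi_c(y_0)|\ge K^{-1}/\sqrt{Nr}\ge K^{-2}.
\]

\emph{Choosing the point.} Let $\calR=\{y:|f_c(\omega^y)|<K^{-4}\}$. If $|\calR|\ge t_c$, interpolation at $t_c$ of these points and Lemma \ref{lem:interp}(b) give $\|\beta_c\|\le t_cK^{-3}<K^{-2}$. Since $c$ is large, we must have $|\calR|<t_c$.

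If $y_0\notin\calR$, then $E_{c,y_0}$ holds. Otherwise, let $P$ be the Lagrange polynomial for the nodes $\{\omega^y:y\in\calR\}$ that equals $1$ at $\omega^{y_0}$. Its degree is less than $t_c$, and its coefficients have $\ell_1$ norm at most $K$. By \eqref{eq:MT}, $|\sum_yg_{c,y}\phi_c(y)P(\omega^y)|\le K\epsilon$. Therefore
\[
K^{-2}\le|\phi_c(y_0)|\le K\epsilon+NK\max_{y\notin\calR}|\phi_c(y)| .
\]
So some $y\notin\calR$ has $|\phi_c(y)|\ge K^{-3}/(2N)\ge K^{-4}$, and $E_{c,y}$ holds. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:curve}}\label{app:curve}
Below, $C$ denotes constants that depend only on $m$. For a divisor $D$ on a smooth connected projective curve of genus $\mathsf g$, let $\calL(D)$ be the space of rational functions $f$ with $\operatorname{div}f+D\ge0$ (together with $0$). We use the following standard facts \cite{hart}. The Riemann--Roch theorem states that $\dim\calL(D)=\deg D+1-\mathsf g+i(D)$, where $i(D)$ is the dimension of the space of differentials with divisor at least $D$. Adding a point to $D$ raises $\dim\calL(D)$ by at most one. A complete intersection of positive dimension is connected, and its degree is the product of the degrees of its equations.

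\emph{The curve.} Let $X\subset\mathbb P^m(\C)$ be defined by
\[
Z_c^m-Z_1^m=(1-c)Z_0^m,\qquad c=2,\dots,m .
\]
On $X$, the quantities $Z_0^m,\dots,Z_m^m$ are pairwise non-proportional linear forms in $(Z_0^m,Z_1^m)$. So at most one coordinate vanishes at any point, and any $m-1$ columns of the coefficient matrix of the equations are independent. The Jacobian therefore has full rank. Thus $X$ is a smooth connected curve of degree $\nu=m^{m-1}$.

Put $z_c=Z_c/Z_0$ and $t=z_1^m+1$, so that $z_c^m=t-c$ for $1\le c\le m$. Let $H$ be the divisor cut out by $Z_0=0$.
\begin{itemize}
\item For $0\le\zeta\le1/(2m)$, the equation $z_c=\zeta$ defines a set $D(c,\zeta)$ of $\nu$ distinct points. They depend continuously on $\zeta$ and satisfy $t=c+\zeta^m$. Also $\operatorname{div}(z_c-\zeta)=D(c,\zeta)-H$.
\item For $|\tau|=m+1$, the equation $t=\tau$ defines a set $F_\tau$ of $m\nu$ distinct points, and $\operatorname{div}(t-\tau)=F_\tau-mH$.
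\end{itemize}
All these points lie in the compact set $\Sigma=\{|t|\le m+1\}$.

Choose distinct points $P_1,\dots,P_{\mathsf g}$ outside $\Sigma$, one at a time, so that no nonzero holomorphic differential vanishes at all of them. By Riemann--Roch, $\calL(P_1+\dots+P_{\mathsf g})$ contains only constants. Take one more point $P_0\notin\Sigma$ and put $E=P_1+\dots+P_{\mathsf g}-P_0$. Then $\calL(E)=0$ and $\deg E=\mathsf g-1$. Consequently,
\[
\dim\calL(E+jH)=j\nu\qquad(j\ge0),
\]
and all functions in these spaces are holomorphic on $\Sigma$.

The evaluation maps
\begin{equation}\label{eq:ev}
\calL(E+H)\to\C^{D(c,\zeta)},\qquad\calL(E+mH)\to\C^{F_\tau}
\end{equation}
have kernels $(z_c-\zeta)\calL(E)=0$ and $(t-\tau)\calL(E)=0$. By dimension they are isomorphisms. The parameters $\zeta$ and $\tau$ range over compact sets, so the inverses are bounded by $C$ for any fixed norms.

Fix a basis $\psi_a$, $a\in[m\nu]$, of $\calL(E+mH)$. The $k\nu$ functions $t^p\psi_a$ with $p<k/m$ lie in $\calL(E+kH)$. Restricting to the sets $F_\tau$ shows that they are independent, so they form a basis.

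\emph{The scheme.} Divide the workers into $m$ groups of size at most $d=\lceil n/m\rceil$. Within each group, give them distinct values from $\{j/(2md):1\le j\le d\}$. If worker $i$ is in group $c$ and has value $\zeta$, put
\[
h_i=z_c-\zeta,\qquad D_i=D(c,\zeta),\qquad t_i=c+\zeta^m\in\mathbb R .
\]
Let $q=k_A/m$. Partition $\bfA$ into $k_A\nu$ complex block-columns $\bfA_{p,a}$, with $p\in[q]$ and $a\in[m\nu]$, and partition $\bfB$ into $k_B$ block-columns. Worker $i$ receives
\[
\sum_{p,a}t_i^p\,\psi_a(P)\,\bfA_{p,a}\quad(P\in D_i),\qquad\sum_bt_i^{qb}\,\bfB_b .
\]
The storage fractions are $1/k_A$ and $1/k_B$, and $\ell_A=2\nu$. The matrix $\bfG_\calS$ maps a coefficient vector $U=(U_{p,a})_{p<k/m,\,a\in[m\nu]}$ to the values of
\[
f=\sum_{p,a}U_{p,a}\,t^p\psi_a\in\calL(E+kH)
\]
on the sets $D_i$, $i\in\calS$. Since $t_i\le m+1$, we have $\|\bfG_\calS\|\le Cn(m+1)^{n/m}$.

\emph{Interpolation.} On $\Sigma$,
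\[
|h_j|\le(2m+1)^{1/m}+\frac1{2m}\le(4m)^{1/m}.
\]
On $D_i$, if $j$ belongs to another group $c'$, then $|z_{c'}|^m=|t_i-c'|\ge1/2$. Hence, as $m\ge4$,
\[
|h_j|\ge2^{-1/m}-\frac1{2m}\ge1-\frac{1.2}m\ge5^{-1/m}.
\]
The factors from the group of $i$ are covered by Lemma \ref{lem:interp}(a). Thus $\Pi_i=\prod_{j\in\calS\setminus\{i\}}h_j$ satisfies
\[
|\Pi_i|\le(4m)^{n/m}\ \text{ on }\Sigma,\qquad|\Pi_i|\ge5^{-n/m}(4em)^{-d}\ \text{ on }D_i .
\]

Let $u=(u_i)_{i\in\calS}$ be prescribed values, with $u_i\in\C^{D_i}$. By \eqref{eq:ev} there is a $\varphi_i\in\calL(E+H)$ equal to $u_i/\Pi_i$ on $D_i$. The function $f=\sum_{i\in\calS}\varphi_i\Pi_i$ lies in $\calL(E+kH)$ and takes the prescribed values. So $\bfG_\calS$ is invertible, and
\[
\sup_\Sigma|f|\le C\sqrt n\,(4m)^{n/m}\,5^{n/m}\,(4em)^{n/m}\,\|u\| .
\]
The second map in \eqref{eq:ev} bounds the vector $(\sum_pU_{p,a}\tau^p)_a$ by $C\sup_\Sigma|f|$ for all $|\tau|=m+1$. Parseval's identity on this circle gives $\|U\|\le C\sup_\Sigma|f|$. Multiplying the bounds for $\bfG_\calS$ and its inverse, and using $(m+1)\cdot4m\cdot5\cdot4em\le(7m)^3$, proves the theorem. \hfill$\square$

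\subsection{Proof of Lemma \ref{lem:dyadic}}\label{app:dyadic}
We first regard the parameters as indeterminates.

\emph{The determinant is a nonzero polynomial.} Let $\bfV_l(\calE,\calR)$ be obtained from $\bfV(\calE,\calR)$ by omitting from each $\Gamma_a$ the factors of level greater than $l$. We show by induction on $l$ that $\det\bfV_l(\calE,\calR)\not\equiv0$ whenever the first coordinates of $\calE$ lie in one dyadic interval $I$ of level $l$. The case $l=h$ is the claim. An empty matrix has determinant $1$.

Let $l\ge1$. Split $\calE$ into $\calE_0$ and $\calE_1$ according to the lower and upper halves of $I$. Split $\calR$ into $\calR_0$ and $\calR_1$ of the same sizes. Give a column with $\bfA$-index $x$ the label $x(I)$, and give a row of worker $i$ with $\bfA$-index $x$ the label $x(I)-i$. Since $\bfP_a^i$ raises $x(I)$ by $i$ for $a\in I$, nonzero entries occur only where the labels agree. So $\bfV_l(\calE,\calR)$ and the two matrices $\bfV_{l-1}(\calE_j,\calR_j)$ are block diagonal, with one square block for each label $o\in\Z_s$.

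In block $o$ of $\bfV_l(\calE,\calR)$, the factor $\bfD_I$ multiplies the entries in the rows of worker $i$ and the columns of $\calE_1$ by $g_l(o+i)$. Set $g_l(o+i)=0$ for $i\in\calR_0$ and $g_l(o+i)=1$ for $i\in\calR_1$. The block becomes block triangular, and its diagonal parts are the blocks $o$ of $\bfV_{l-1}(\calE_0,\calR_0)$ and $\bfV_{l-1}(\calE_1,\calR_1)$. Their determinants are nonzero by induction. Thus every block has a nonzero determinant polynomial, and so does $\bfV_l(\calE,\calR)$.

For $l=0$ there is a single index $a$. After a permutation of rows, $\bfV_0$ is $[\bfI\otimes\Gamma'_b(\bfP'_b)^i]_{i,b}$. The same induction applies to the intervals of $[k_B]$, and it starts from a single permutation matrix.

\emph{Removing most factors.} Let $\calA$ and $\calB$ be the sets of first and second coordinates of $\calE$. Say that an interval $I$ \emph{splits} if both of its halves meet $\calA$. At most $s-1$ intervals split. Let $\hat\Gamma_a$ be the product of those factors of $\Gamma_a$ whose intervals split.

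Let $\Theta$ be the product of the $\bfD_I$ over all non-splitting $I$ whose upper half meets $\calA$. It has at most $sh$ factors. For $a\in\calA$, the factors of $\Theta$ with $a\in I$ are exactly the non-splitting factors of $\Gamma_a$. The product $\Theta_a$ of the other factors of $\Theta$ commutes with $\bfP_a$. Therefore
\[
\Gamma_a\bfP_a^i=\Theta\,\hat\Gamma_a\bfP_a^i\,\Theta_a^{-1}.
\]
Do the same for $\calB$, and let $\hat\bfV$ be $\bfV$ with $\hat\Gamma_a,\hat\Gamma'_b$ in place of $\Gamma_a,\Gamma'_b$. Then $\bfV$ and $\hat\bfV$ differ by diagonal scalings of rows and columns, so $\det\hat\bfV\not\equiv0$. When all parameters lie in $[1,1+1/h]$, we have $\|\Theta^{-1}\|\le1$ and $\|\Theta_a\|\le e^s$. If $\hat\bfV$ is invertible, it follows that
\begin{equation}\label{eq:hatV}
\|\bfV^{-1}\|\le e^{2s}\,\|\hat\bfV^{-1}\| .
\end{equation}

\emph{Counting the remaining matrices.} The permutations in $\hat\bfV$ change only the coordinates in $\calA$ and $\calB$. Fixing all other coordinates splits $\hat\bfV$ into square diagonal blocks of size at most $D=s^{2s+1}$. Each nonzero entry is a monomial of degree at most $2s$, and each block has a nonzero determinant polynomial.

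Relabel the elements of $\calA$ and $\calB$ by their ranks. A block is then determined by the following data:
\begin{itemize}
\item the set $\calR$ and the relabelled set $\calE$;
\item for each splitting interval, the ranks lying in each of its halves and the sum in $\Z_s$ of its fixed coordinates;
\item the level of each splitting interval.
\end{itemize}
The number of choices for the first two items is bounded by some integer $B_s$ depending only on $s$. There are at most $h^{2s}$ choices for the third. So, over all $\calE$ and $\calR$, at most $B_sh^{2s}$ different blocks occur.

\emph{Choosing the parameters.} The product of the determinants of these blocks is a nonzero polynomial of degree at most $2sDB_sh^{2s}$. Let $M$ be twice this number. By the Schwartz--Zippel lemma \cite{schwartz}, a nonzero polynomial of degree $\delta$ vanishes with probability at most $\delta/M$ when its variables are independent and uniform on $M$ values. So with probability at least $1/2$ all blocks are nonsingular.

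For such a block $\mathbf Y$, the matrix $(Mh)^{2s}\mathbf Y$ has integer entries. Its determinant therefore has modulus at least $1$, and its norm is at most $Z=D(2Mh)^{2s}$. Hence
\[
\|\mathbf Y^{-1}\|\le(Mh)^{2s}Z^{D-1}\le Z^D .
\]
For fixed $s$, $Z^D$ is a constant times a fixed power of $h$. Together with \eqref{eq:hatV}, this proves the lemma. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{lee} K. Lee, M. Lam, R. Pedarsani, D. Papailiopoulos and K. Ramchandran, ``Speeding up distributed machine learning using codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{yu} Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, ``Polynomial codes: an optimal design for high-dimensional coded matrix multiplication,'' in \emph{Proc. NeurIPS}, 2017.
\bibitem{DR} A. B. Das and A. Ramamoorthy, ``Coded sparse matrix computation schemes that leverage partial stragglers,'' arXiv:2012.06065.
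\bibitem{BW} R. Balan and Y. Wang, ``Invertibility and robustness of phaseless reconstruction,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 38, 2015.
\bibitem{pan} V. Y. Pan, ``How bad are Vandermonde matrices?'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 37, 2016.
\bibitem{FC} M. Fahim and V. R. Cadambe, ``Numerically stable polynomially coded computing,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{RT} A. Ramamoorthy and L. Tang, ``Numerically stable coded matrix computations via circulant and rotation matrix embeddings,'' arXiv:1910.06515.
\bibitem{barnett} A. H. Barnett, ``How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix?'' arXiv:2004.09643.
\bibitem{CD} Z. Chen and J. Dongarra, ``Numerically stable real number codes based on random matrices,'' in \emph{Proc. ICCS}, 2005.
\bibitem{RKRP} A. M. Subramaniam, A. Heidarzadeh and K. R. Narayanan, ``Random Khatri-Rao-product codes for numerically-stable distributed matrix multiplication,'' in \emph{Proc. Allerton Conf.}, 2019.
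\bibitem{shmalo} Y. Shmalo, ``Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem,'' arXiv:2607.06249.
\bibitem{FM} M. Fickus and D. G. Mixon, ``Numerically erasure-robust frames,'' arXiv:1202.4525.
\bibitem{DRV} A. B. Das, A. Ramamoorthy and N. Vaswani, ``Efficient and robust distributed matrix computations via convolutional coding,'' arXiv:1907.08064.
\bibitem{DRuni} A. B. Das and A. Ramamoorthy, ``A unified treatment of partial stragglers and sparse matrices in coded matrix computation,'' arXiv:2109.12070.
\bibitem{DRLB} A. B. Das, A. Ramamoorthy, D. J. Love and C. G. Brinton, ``Sparsity-preserving encodings for straggler-optimal distributed matrix computations at the edge,'' arXiv:2408.05152.
\bibitem{TWB} I. Tamo, Z. Wang and J. Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' arXiv:1112.0371.
\bibitem{YB} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
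\bibitem{ES} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, ``Resultants and Chow forms via exterior syzygies,'' \emph{J. Amer. Math. Soc.}, vol. 16, 2003.
\bibitem{MSH} O. Makkonen, E. Sa\c{c}{\i}kara and C. Hollanti, ``Algebraic geometry codes for secure distributed matrix multiplication,'' arXiv:2303.15429.
\bibitem{SST} A. Sankar, D. A. Spielman and S.-H. Teng, ``Smoothed analysis of the condition numbers and growth factors of matrices,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 28, 2006.
\bibitem{hart} R. Hartshorne, \emph{Algebraic Geometry}. Springer, 1977.
\bibitem{schwartz} J. T. Schwartz, ``Fast probabilistic algorithms for verification of polynomial identities,'' \emph{J. ACM}, vol. 27, 1980.
\end{thebibliography}
\end{document}
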